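\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf{A}_{\infty}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ii}{\bar{\imath}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Ideals of the Weyl Algebra and the Koszul Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero. The ideals of the polynomial ring $S=k[\xi,\eta]$ are easy to classify up to isomorphism. Dividing a nonzero ideal by the greatest common divisor of its elements gives an ideal $I$ of finite codimension, and this is the only ideal of finite codimension in its class. The quotient $S/I$ then provides a complete invariant: two commuting matrices with a cyclic vector.

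The Weyl algebra $A=k\langle x,y\rangle/(xy-yx-1)$ has no proper right ideals of finite codimension, yet its ideals are also classified by matrices. Let $\RR$ be the set of isomorphism classes of nonzero right ideals of $A$. Let $\CC_n$ be the set of $\mathrm{GL}_n(k)$-orbits of quadruples $(X,Y,\ii,j)$, consisting of two $n\times n$ matrices, a column and a row, such that
\begin{equation}\label{cm}
[X,Y]+\mathrm{Id}=\ii\,j .
\end{equation}
For algebraically closed $k$ these orbits are the points of the $n$-th Calogero-Moser variety \cite{W1}. Berest and Wilson \cite{BW1} discovered a bijection between $\RR$ and $\CC=\bigsqcup_{n\ge0}\CC_n$. Berest and Chalykh \cite{BC} explained it by attaching to each ideal an \emph{$\A$-envelope}, which takes the place of the complex $S\to S/I$.

The purpose of this paper is to give a short proof of their result (\cite{BC}, Theorems~5 and~8, Corollaries~2 and~3). Write $\MM$ for the set of strict isomorphism classes of $\A$-envelopes, whose definition is recalled in Section~\ref{Sinf}. Write $Q$ for the quotient skew-field of $A$, and $G$ for the group of automorphisms of $k\langle x,y\rangle$ fixing $xy-yx$. (This group is known to be isomorphic to $\mathrm{Aut}_k(A)$, see \cite{ML}.)

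\begin{theorem}\label{main}
$(a)$ Every nonzero right ideal of $A$ has an $\A$-envelope, unique up to a unique strict isomorphism that is the identity on the ideal.

$(b)$ Passing from an ideal to its envelope, and from an envelope to its finite-dimensional component, gives bijections $\RR\to\MM\to\CC$.

$(c)$ These bijections are $G$-equivariant.

$(d)$ The inverse map $\omega:\CC\to\RR$ sends $(X,Y,\ii,j)$ to the common class of the fractional ideals
\begin{align*}
M_x&=\det(X-x)\,A+\kappa^{-1}\det(Y-y)\,A,\\
M_y&=\det(Y-y)\,A+\kappa\,\det(X-x)\,A,
\end{align*}
where $\kappa=1-j\,(Y-y)^{-1}(X-x)^{-1}\,\ii\in Q$.
\end{theorem}

The original proof of the bijection $\RR\leftrightarrow\CC$ passes through the adelic Grassmannian \cite{CH,W1,BW1}. Later proofs use sheaves on noncommutative projective surfaces, following an idea of Le Bruyn \cite{LeB}: see \cite{BW2}, with Van den Bergh's appendix, and \cite{BGK,BN}. The description by preprojective algebras in \cite{BCE} relies on \cite{BC}. Extensions to cyclic Kleinian singularities and to curves are given in \cite{E} and \cite{BC2}.

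The closest work to ours is \cite{BC} itself, where the difficulty lies in part $(a)$. Uniqueness is proved there by mapping an envelope to an injective resolution in two ways, computing $M_x$, $M_y$ and $\kappa$, using \cite{BW2} to see that $\kappa$ depends only on the ideal class, and rebuilding the envelope from the expansion of $\kappa$. Existence is proved twice: by gluing $M_x$ to $M_y$, and by correcting the actions of $x$ and $y$ in turn along triangularizing flags.

Our observation is that both statements follow directly from the exactness of the Koszul complex
\begin{equation}\label{kos}
0\to S_{d-1}\xrightarrow{\ h\,\mapsto\,(h\xi,\,h\eta)\ }S_d\oplus S_d
\xrightarrow{\ (a,b)\,\mapsto\,a\eta-b\xi\ }S_{d+1}\to0,\qquad d\ge0,
\end{equation}
where $S_d$ is the space of forms of degree $d$ and $S_{-1}=0$. In each case we make an arbitrary linear choice and then lower the degree of the resulting error. Exactness on the right gives existence, and exactness in the middle gives uniqueness. Parts $(a)$--$(c)$ thus need no resolutions, sheaves or distinguished representatives of an ideal class, and $k$ need not be algebraically closed.

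The framework is due to Berest and Chalykh. From \cite{BC} we take the notion of an envelope, its reconstruction from matrices, the plan of building it by corrections from an ideal of leading terms, the twisting argument for $(c)$ and the two maps used for $(d)$. All of this is proved again below in the form we need.

In Section~\ref{Senv} we define envelopes as ordinary modules over the free algebra. Sections~\ref{Sun} and~\ref{Sex} contain the two new arguments, and Section~\ref{Scm} deduces Theorem~\ref{main} for these envelopes. Section~\ref{Scomp} checks that they are the same as the $\A$- and DG-envelopes of \cite{BC}, and that $\omega$ is the map of \cite{BW1}.

\section{Envelopes}\label{Senv}

This section sets up the dictionary between envelopes and matrices (cf.\ \cite{BC}, Sections~3 and~8.1).

Put $R=k\langle x,y\rangle$ and $w=xy-yx-1\in R$. All modules are right modules, and we regard $A$-modules as $R$-modules killed by $w$. Since a commutator of matrices has trace zero,
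\begin{equation}\label{trace}
\text{a finite-dimensional $R$-module killed by $w$ is zero.}
\end{equation}
The monomials $x^ly^m$ form a basis of $A$. Those with $l+m\le d$ span a subspace $A_d$, and $\gr A=S$ for this filtration, with $\xi,\eta$ the classes of $x,y$. By an \emph{ideal} of $A$ we mean a module isomorphic to a nonzero right ideal, or equivalently a finitely generated torsion-free $A$-module of rank one.

\subsection{Axioms}

\begin{definition}\label{def}
An \emph{envelope} of an ideal $M$ is an $R$-module $K$ containing $M$ as a submodule of finite codimension, with a vector $i\in K$ such that
\begin{equation}\label{ax}
K=iR,\qquad Kw\subseteq k\,i .
\end{equation}
\end{definition}

Consider any pair $(K,i)$ satisfying \eqref{ax}. Let $K_d$ be the span of the vectors $ir$, where $r$ is a word of length at most $d$, and put $K_{-1}=0$. For $u\in K_d$ we have $u(xy-yx)=u+uw\in K_d$. Hence $x$ and $y$ commute on $\gr K$, and $1\mapsto i$ defines a surjection of graded $S$-modules $S\to\gr K$. In particular, the vectors $ix^ly^m$ with $l+m\le d$ span $K_d$.

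We call $K$ \emph{regular} if $S\to\gr K$ is bijective, that is, if the vectors $ix^ly^m$ form a basis of $K$. In that case we identify $\gr K$ with $S$. Each $u\in K_d\setminus K_{d-1}$ then has \emph{degree} $d$ and a nonzero \emph{symbol} $\sigma(u)\in S_d$. For a subspace $N\subseteq K$, the symbols of its elements span a subspace $\gr N\subseteq S$, and $\dim K/N=\dim S/\gr N$.

\begin{lemma}\label{reg}
Let $(K,i)$ satisfy \eqref{ax}, and let $M\subseteq K$ be a submodule of finite codimension with $Mw=0$. Then $M$ is an ideal of $A$ if and only if $K$ is regular. In particular, every envelope is regular.
\end{lemma}

\begin{proof}
If $M$ contains a free $A$-module of rank $t$ with generators in $K_c$, then
\begin{equation}\label{growth}
\dim K_{c+d}\ \ge\ t\dim A_d=t\,(d+1)(d+2)/2\qquad\text{for all } d\ge0 .
\end{equation}
If $M$ is an ideal, this holds with $t=1$. The graded components of a proper quotient of $S$ have bounded dimension, so $\gr K=S$.

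Conversely, let $K$ be regular. Then $\gr M$ is a nonzero ideal of the Noetherian domain $S$, so $M$ is nonzero, finitely generated and torsion-free. It has rank one, because \eqref{growth} fails for $t=2$ and large $d$.
\end{proof}

\subsection{The Calogero-Moser data}

A pair of endomorphisms $X,Y$ of a vector space $V$ is the same as an $R$-module structure, with $vx=Xv$ and $vy=Yv$. Then $vw=(YX-XY-\mathrm{Id})v$, so \eqref{cm} becomes
\begin{equation}\label{cmV}
vw=-j(v)\,\ii,\qquad v\in V .
\end{equation}

Given an envelope $K$ of $M$, let $\pi:K\to V=K/M$ be the projection and put $\ii=\pi(i)$. Since $Mw=0$ and $i\neq0$, there is a unique linear form $j$ on $V$ with
\begin{equation}\label{cmK}
uw=-j(\pi u)\,i,\qquad u\in K .
\end{equation}
Applying $\pi$ gives \eqref{cmV}. We call $(V,\ii,j)$ the \emph{data} of the envelope.

\begin{proposition}\label{rec}
Every triple $(V,\ii,j)$ satisfying \eqref{cmV}, with $\dim V<\infty$, is the data of an envelope of some ideal. The triple determines $(K,i,\pi)$ up to isomorphism.
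\end{proposition}

\begin{proof}
In such an envelope the vectors $e_{lm}=ix^ly^m$ form a basis, by Lemma~\ref{reg}. We have $i=e_{00}$, $\pi(e_{lm})=\ii\,x^ly^m$ and
\begin{gather*}
e_{lm}\,y=e_{l,m+1},\qquad e_{l0}\,x=e_{l+1,0},\\
e_{l,m+1}\,x=(e_{lm}\,x)\,y-e_{lm}+j(\pi e_{lm})\,i ,
\end{gather*}
the last formula being \eqref{cmK} for $u=e_{lm}$. By induction on $m$, these formulas determine the action of $R$.

Conversely, use the same formulas as definitions on a vector space $K$ with basis $\{e_{lm}\}$. Then $e_{lm}=ix^ly^m$ and \eqref{cmK} holds, so $K$ satisfies \eqref{ax} and is regular. The map $\pi$ commutes with $y$, and it commutes with $x$ on each $e_{l0}$. If it commutes with $x$ on $e_{lm}$, then for $v=\pi(e_{lm})$ we get from \eqref{cmV}
\[
\pi(e_{l,m+1}\,x)=vxy-v+j(v)\,\ii=vyx=\pi(e_{l,m+1})\,x .
\]
Thus $\pi$ is $R$-linear. Its cokernel is killed by $w$, so $\pi$ is onto by \eqref{trace}. Its kernel is killed by $w$ by \eqref{cmK}, so it is an ideal by Lemma~\ref{reg}.
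\end{proof}

\section{Uniqueness}\label{Sun}

To compare two envelopes of $M$, we extend the identity of $M$ to a linear map between them and correct this map until it is $R$-linear.

\begin{theorem}\label{uniq}
Let $(K,i)$ and $(K',i')$ be envelopes of $M$. The identity of $M$ extends to a unique $R$-linear map $f:K\to K'$. This map is an isomorphism, and $f(i)\in k^{\times}i'$.
\end{theorem}

For a linear map $f$ between two $R$-modules, define its \emph{defects} by
\[
a(u)=f(ux)-f(u)x,\qquad b(u)=f(uy)-f(u)y .
\]
Expanding $f(uxy)$ and $f(uyx)$ gives
\begin{equation}\label{defect}
f(uw)-f(u)w=a(u)y-b(u)x+b(ux)-a(uy).
\end{equation}

\begin{lemma}\label{bound}
Let $f:K\to K'$ be a linear map extending the identity of $M$. If its defects take values in $K'_d$, where $d\ge0$, then $f(i)\in K'_d$.
\end{lemma}

\begin{proof}
Suppose that $f(i)$ has degree $e>d$, and let $s\in S_e$ be its symbol. For a word $r$ of length $m$, induction on $m$ gives
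\[
f(ir)\equiv f(i)\,r \pmod{K'_{e+m-1}} .
\]
Hence $\sigma(f(u))=s\,\sigma(u)$ for every nonzero $u\in K$. As $s$ is not constant, $f(K)$ has codimension $\dim S/sS=\infty$ in $K'$. This is impossible, since $f(K)\supseteq M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniq}]
Start with any linear extension $f$ of the identity of $M$. Its defects vanish on $M$, so they have finite rank and take values in $K'_d$ for some $d\ge0$. We will change $f$ so that they take values in $K'_{d-1}$.

The left side of \eqref{defect} lies in $k\,f(i)+k\,i'$, which is contained in $K'_d$ by Lemma~\ref{bound}. Therefore $a(u)y-b(u)x\in K'_d$. Writing $\bar a,\bar b:K/M\to S_d$ for the defects modulo $K'_{d-1}$, we obtain $\bar a\,\eta=\bar b\,\xi$. By \eqref{kos}, there is a linear map $\bar h:K/M\to S_{d-1}$ with $\bar a=\bar h\,\xi$ and $\bar b=\bar h\,\eta$. Lift it to a linear map $h:K\to K'_{d-1}$ vanishing on $M$. Then $f+h$ extends the identity of $M$, and its defects
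\[
a(u)-h(u)x+h(ux),\qquad b(u)-h(u)y+h(uy)
\]
lie in $K'_{d-1}$, as required.

Repeating this step, we reach an extension $f$ with defects in $K'_{-1}=0$. It is $R$-linear, and $f(i)\in K'_0=k\,i'$ by Lemma~\ref{bound}.

The difference of two $R$-linear extensions vanishes on $M$, so its image is a finite-dimensional submodule of $K'$. This submodule is zero, because $x$ raises degrees. Finally, the same construction gives a map $K'\to K$, and by uniqueness both composites with $f$ are identities.
\end{proof}

\section{Existence}\label{Sex}

To construct an envelope, we place $M$ inside $S$ by means of leading terms and extend the action of $R$ to all of $S$. We then correct this action until $w$ takes values in the constants.

\begin{theorem}\label{exist}
Every ideal of $A$ has an envelope.
\end{theorem}

\begin{proof}
Let $M\subseteq A$ be a nonzero right ideal. Write $\gr M=gI$, where the form $g$ is the greatest common divisor of the elements of $\gr M$. The homogeneous ideal $I\subseteq k[\xi,\eta]$ lies in no proper principal ideal, so it has finite codimension.

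Choose a homogeneous basis of $I$, and for each basis vector $t$ choose an element of $M$ with symbol $gt$. This defines a linear isomorphism $I\to M$, taking a polynomial with leading form $s$ to an element with symbol $gs$. Use it to transfer the action of $R$ from $M$ to $I$.

Let $K=S$ as a vector space, and let $K_m$ be the space of polynomials of degree at most $m$. Call an action of $R$ on $K$ \emph{admissible} if it extends the action on $I$ and
\begin{equation}\label{adm}
u\cdot x\equiv u\xi,\qquad u\cdot y\equiv u\eta \pmod{K_m}\qquad\text{for all } u\in K_m,\ m\geq 0 .
\end{equation}
Admissible actions exist: \eqref{adm} holds on $I$ by construction, and on a graded complement of $I$ we can let $x,y$ act as $\xi,\eta$.

For any admissible action, \eqref{adm} gives $K_m\cdot w\subseteq K_{m+1}$. Also, $w$ kills $I$ and so has finite rank. Hence $K\cdot w\subseteq K_{d+1}$ for some $d\ge0$. We will find another admissible action for which $w$ maps $K$ into $K_d$.

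Choose a linear section of the surjection in \eqref{kos}, and apply it to the component of degree $d+1$ of $u\cdot w$. This gives linear maps $a,b:K\to S_d$ such that
\[
u\cdot w\equiv a(u)\eta-b(u)\xi \pmod{K_d},
\]
with $a(u)=b(u)=0$ whenever $u\cdot w\in K_d$. In particular, $a$ and $b$ vanish on $I$. They also vanish on $K_{d-1}$, so they preserve every $K_m$. The action
\[
u*x=u\cdot x-a(u),\qquad u*y=u\cdot y-b(u)
\]
is therefore admissible. Since $a$ and $b$ take values in $K_d$, it satisfies
\[
u*w\equiv u\cdot w-a(u)\eta+b(u)\xi\equiv0 \pmod{K_d}.
\]

Repeating this step, we reach an admissible action with $K\cdot w\subseteq K_0=k\,i$, where $i=1$. By \eqref{adm} and induction on $m$, each $K_m$ lies in $iR$. Thus $K$ is an envelope of its submodule $I\cong M$.
\end{proof}

\section{The Calogero-Moser Correspondence}\label{Scm}

We now prove Theorem~\ref{main}. By Proposition~\ref{dict} below, which uses only Lemma~\ref{reg}, we may replace $\A$-envelopes by the envelopes of Definition~\ref{def}. Then $\MM$ is the set of isomorphism classes of pairs of $R$-modules $M\subseteq K$, where $K$ is an envelope of the ideal $M$ for some choice of $i$.

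\subsection{The bijections}

Part $(a)$ is the combination of Theorems~\ref{uniq} and~\ref{exist}. It shows that the map $\MM\to\RR$, $(M\subseteq K)\mapsto M$, is bijective.

By Theorem~\ref{uniq}, the pair $M\subseteq K$ determines $i$ up to a scalar $c\ne0$. Rescaling $i$ changes $(\ii,j)$ to $(c\,\ii,c^{-1}j)$, which is the action of a scalar matrix. So taking data is a well-defined map $\MM\to\CC$. It is bijective by Proposition~\ref{rec}, which proves $(b)$.

\subsection{$G$-equivariance}

An element $\gamma\in G$ twists any $R$-module: the new action of $r$ is the old action of $\gamma^{-1}(r)$. Since $\gamma$ fixes $w$, twisting preserves \eqref{ax}, \eqref{cmV} and \eqref{cmK}, with the same $i$, $\ii$ and $j$. This defines the actions of $G$ on $\RR$, $\MM$ and $\CC$. Twisting commutes with passing from $M\subseteq K$ to $M$ and to $K/M$, which proves $(c)$.

\subsection{The explicit formula}

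Let $K$ be an envelope of $M$ with data $(X,Y,\ii,j)$ on $V=k^n$, and fix an embedding $M\subseteq Q$. Put $p=\det(X-x)\in k[x]$ and $q=\det(Y-y)\in k[y]$. By the Cayley-Hamilton theorem, $Kp$ and $Kq$ lie in $M$. The elements $ip$ and $iq$ have symbols $\pm\xi^n$ and $\pm\eta^n$, so they generate a submodule of finite codimension in $M$. By \eqref{trace},
\begin{equation}\label{gen}
M=(ip)A+(iq)A .
\end{equation}

Define linear maps $g_x,g_y:K\to Q$ by $g_x(u)=(up)\,p^{-1}$ and $g_y(u)=(uq)\,q^{-1}$. The first commutes with $x$ and the second with $y$. Both extend the embedding of $M$, so $\delta=g_x-g_y$ factors through $V$. We regard $\delta$ as a row vector with entries in $Q$.

For $v=\pi(u)$, the defects of $g_y$ are $a(u)=\delta(v)x-\delta(Xv)$ and $b(u)=0$. Since $Qw=0$, the identity \eqref{defect} for $g_y$ reads
\[
-g_y(i)\,j(v)=\delta(v)xy-\delta(Xv)y-\delta(Yv)x+\delta(XYv).
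\]
In matrix form, this is $\delta\,(X-x)(Y-y)=-g_y(i)\,j$. Solving for $\delta$, we find
\[
g_x(i)=g_y(i)+\delta(\ii)=g_y(i)\,\kappa .
\]
In $Q$ we have $ip=g_x(i)\,p$ and $iq=g_y(i)\,q$. These elements are nonzero, hence so are $g_x(i)$, $g_y(i)$ and $\kappa$. Now \eqref{gen} gives $M=g_x(i)M_x=g_y(i)M_y$, which proves $(d)$.

\section{Comparison with Earlier Constructions}\label{Scomp}

It remains to match our definitions with those in the literature. For envelopes this is essentially the translation in Section~8.2 of \cite{BC}.

\subsection{$\A$-envelopes and DG-envelopes}\label{Sinf}

A unital $\A$-module over $A$ in degrees $0$ and $1$ consists of a complex $m_1:K^0\to K^1$, bilinear products $K^0\times A\to K^0$ and $K^1\times A\to K^1$, both written $\circ$, and a trilinear map $m_3:K^1\times A\times A\to K^0$. The products commute with $m_1$, the element $1$ acts as the identity, and $m_3(v,1,a)=m_3(v,a,1)=0$. In addition,
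\begin{align}
m_3(m_1u,a,b)&=(u\circ a)\circ b-u\circ ab,\label{h0}\\
m_1m_3(v,a,b)&=(v\circ a)\circ b-v\circ ab,\label{h1}\\
m_3(v,a,b)\circ c+m_3(v,ab,c)&=m_3(v\circ a,b,c)+m_3(v,a,bc).\label{h2}
\end{align}
The axioms of an \emph{$\A$-envelope} (\cite{BC}, Definition~1) require that $\dim K^1<\infty$, that $a\mapsto i\circ a$ be a bijection $A\to K^0$ for some $i\in K^0$, and that
\begin{equation}\label{weak}
m_3(v,x,a)=0,\qquad m_3(v,a,y)=0,\qquad m_3(v,y,x)\in k\,i .
\end{equation}
It is an envelope of $M$ when its cohomology is identified with $M$, placed in degree $0$. A \emph{strict isomorphism} is an isomorphism of complexes commuting with $\circ$ and $m_3$.

\begin{proposition}\label{dict}
The $\A$-modules satisfying these axioms correspond to the envelopes of Definition~\ref{def}, with $K=K^0$, $M=\Ker m_1$ and $K/M\cong K^1$. Strict isomorphisms correspond to isomorphisms of pairs $M\subseteq K$.
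\end{proposition}

\begin{proof}
Let $\varrho:A\to R$ be the linear section with $\varrho(x^ly^m)=x^ly^m$. Then
\begin{equation}\label{rho}
\varrho(xa)=x\varrho(a),\qquad \varrho(ay)=\varrho(a)y,\qquad \varrho(y)\varrho(x)-\varrho(yx)=-w .
\end{equation}

Take an $\A$-module satisfying the axioms. By \eqref{h1}, the cokernel of $m_1$ is an $A$-module, so it is zero by \eqref{trace}. Make $K^0$ an $R$-module by $ux=u\circ x$ and $uy=u\circ y$. By \eqref{h0}, the first two conditions in \eqref{weak} give $u\circ a=u\varrho(a)$, and then $m_3(m_1u,y,x)=-uw$. Thus $K^0$ satisfies \eqref{ax} and is regular, and $w$ kills the submodule $\Ker m_1$. By Lemma~\ref{reg}, this submodule is an ideal, with envelope $K^0$.

Conversely, given an envelope, let $m_1=\pi$ and let $a\in A$ act on $K$ and $K/M$ as $\varrho(a)$. Define $m_3$ by \eqref{h0}. This is legitimate because $\varrho(a)\varrho(b)-\varrho(ab)\in RwR$ kills $M$. Applying $m_1$ to \eqref{h0} gives \eqref{h1}. For $v=m_1u$, both sides of \eqref{h2} equal $((u\circ a)\circ b)\circ c-u\circ abc$. Unitality is clear, and the axioms follow from Lemma~\ref{reg}, \eqref{ax} and \eqref{rho}.

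The two constructions are inverse to each other, and the formulas show that they match the two kinds of isomorphism.
\end{proof}

The DG-envelopes of \cite{BC}, Definition~2, are also the same objects. They are DG-modules $\partial:L^0\to L^1$, with cohomology $M$, over the DG-algebra $RwR\hookrightarrow R$ in degrees $-1$ and $0$. Write $\hat c$ for the copy of $c\in RwR$ in degree $-1$. The Leibniz rule forces $(\partial u)\,\hat c=-uc$, and this formula makes $K\to K/M$ a DG-module whenever $Mw=0$. The axioms $\dim L^1<\infty$, $L^0=iR$ and $L^1\hat w\subseteq k\,i$ then become those of Definition~\ref{def}. The action of $G$ on DG-envelopes is the twisting used in Section~\ref{Scm}.

\subsection{The Berest-Wilson map}

Let $k=\mathbb{C}$. To identify $\omega$ with the earlier map, and only for this purpose, we quote the following facts. The map $\omega_{BW}:\CC\to\RR$ of \cite{BW1}, in the conventions of \cite{BW2}, is a $G$-equivariant bijection, and $G$ acts transitively on each $\CC_n$ (\cite{BW1}, Theorems~1.2 and~1.3). The map $\theta$ of \cite{BW2} is the inverse of $\omega_{BW}$ (\cite{BW2}, Theorem~1.2).

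Thus $F=\omega^{-1}\omega_{BW}$ is an equivariant permutation of $\CC$. Wilson \cite{W2} showed that such a permutation is the identity. Here is a short argument, whose first step follows his Lemma~2.1.

Write points of $\CC$ as pairs of matrices, and let $F(X,Y)=(X',Y')$. If $c$ is a polynomial with $c(X)=0$, then the automorphism $y\mapsto y-c(x)$ fixes $(X,Y)$. It therefore fixes the class of $(X',Y')$, so $Y'+c(X')$ is conjugate to $Y'$ and $\operatorname{tr}c(X')=0$. Varying $c$, we see that every eigenvalue of $X'$ is an eigenvalue of $X$. The same applies to $F^{-1}$, so the two sets of eigenvalues coincide.

Now take $X=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$ with distinct entries. Up to diagonal conjugation, the solutions of \eqref{cm} with this $X$ have $\ii_r=j_r=1$ and $Y_{rs}=(\lambda_r-\lambda_s)^{-1}$ for $r\ne s$, with an arbitrary diagonal. By transitivity, $F(\CC_n)=\CC_m$ for some $m$. Counting eigenvalues gives $m\ge n$, and by symmetry $m=n$. So we may assume that $X'=X$.

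By equivariance, $F(X+tY,Y)=(X+tY',Y')$. Hence $X+tY$ and $X+tY'$ have the same eigenvalues for all $t$. To first order in $t$, this says that $Y$ and $Y'$ have the same diagonal. Thus $F$ fixes a point of each orbit and is the identity. We conclude that $\omega=\omega_{BW}$ and $\omega^{-1}=\theta$.

\end{document}
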